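\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem*{thmmain}{Theorem~\ref{thm:main}}
\newtheorem*{corA}{Corollary~\ref{cor:many}}
\newtheorem*{corB}{Corollary~\ref{cor:none}}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\bdry}{\partial}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\SL}{SL}

\begin{document}

\title[A short proof of Baker's equation]{A short proof of Baker's equation for closed essential surfaces in Berge knot complements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Baker showed that the closed essential surfaces in the complement of a knot on the fiber of the trefoil are governed by a linear equation in the continued fraction coefficients of its slope. We give a short, self-contained proof of this theorem, in all four of its cases, and of its converse. A symmetry of arc systems forces such a surface to meet the trefoil in four points. Each side of the surface is then a thickened planar surface with solid tori attached, and the equation is a count of Farey triangles.
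\end{abstract}

\maketitle

\section{Introduction}

There are few families of knots for which all closed essential surfaces in the complement can be listed. One of them is the family $\K_\eta$ of nonseparating simple closed curves on the fiber of the left handed trefoil.

These knots are among Berge's knots with lens space surgeries \cite{berge}, and their hyperbolic volumes are unbounded \cite{bakerI}. In \cite{baker}, Baker determined their closed essential surfaces and drew two contrasting conclusions.

\begin{corA}
For every $N$, some hyperbolic knot in $\K_\eta$ has volume greater than $N$ and more than $N$ non-isotopic closed essential surfaces in its complement.
\end{corA}

\begin{corB}
For every $N$, some hyperbolic knot in $\K_\eta$ has volume greater than $N$ and no closed essential surface in its complement.
\end{corB}

Both rest on the main theorem of that paper \cite[Theorem~10.1]{baker}, of which we give a new proof. Here is the generic case. Section~\ref{sec:equation} states and proves all cases.

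\begin{thmmain}[Short version]
Suppose $L\in\K_\eta$ has slope $[b_1,\dots,b_k]$, where the $b_i$ alternate in sign, all $|b_i|\ge2$, and $b_1\ne2$. Consider the pairs of sets $I,J\subset\{1,\dots,k\}$, neither containing two consecutive integers, with $1\notin I\cap J$ and
\[
0=-\sum_{i\in I}b_i+\sum_{j\in J}b_j+
\begin{cases}0&\text{if }1\in I,\\-1&\text{otherwise.}\end{cases}
\]
Each such pair determines a closed essential surface in $S^3-L$, and up to isotopy there are no others.
\end{thmmain}

Incompressible surfaces in once-punctured torus bundles were classified by Culler, Jaco and Rubinstein \cite{cjr} and by Floyd and Hatcher \cite{fh}; Przytycki \cite{prz} treated the nonorientable ones. Baker's proof adapts the arguments of \cite{cjr} to the complement of $L$, computes framings, shows that incompressibility survives when the trefoil is filled in, and then runs the resulting algorithm on a general slope. The proof below uses no result of these papers. It needs only the textbook facts recalled in Section~\ref{sec:prelim}.

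\subsection{Outline of Theorem~\ref{thm:main}}
The framework is not new. The surfaces are the twisted surfaces of \cite{cjr,baker}, indexed by Farey edge-paths as in \cite{fh}. Minimizing the intersection with the trefoil is Baker's starting point, and the study of level curves in Morse position comes from \cite{cjr,fh,ht}. The list of minimal edge-paths in Lemma~\ref{lem:fans}(b) goes back to Hatcher and Thurston \cite{ht}, and appears in \cite{baker} as the moves (M) and (M$'$). The simplification comes from three observations.

First, disjoint essential arcs in a once-punctured torus pair up their endpoints in a centrally symmetric way. A connected essential surface therefore meets the trefoil in exactly four points (Section~\ref{sec:structure}). There is no need to cancel or reorder critical points, or to recognize parallel sheets. The symmetry itself is a familiar tool; see for instance \cite{lackenby}.

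Second, each side of the closed surface is a thickened planar surface with solid tori attached (Section~\ref{sec:essential}). One outermost arc argument then decides incompressibility directly in $S^3-L$. For the unfilled bundles, the $I$-bundle structure of surface complements was studied by Kuessner \cite{kuessner}.

Third, on the hexagonal torus the monodromy of the trefoil is a rotation, so framings can be measured by Euclidean angles. This gives a weight on Farey edges whose sum around each triangle is $\pm1$. It is a version of the area cocycle, cf.\ Kirby and Melvin \cite{km}. A path closes up to a surface exactly when its weight is $\frac23$, whereas the path given by the continued fraction has weight $-\frac13$. Baker's equation says that the signed number of triangles between the two paths is $1$.

\section{Preliminaries}\label{sec:prelim}

Closed surfaces are assumed connected. A closed surface in the complement of a knot $L\subset S^3$ is \emph{essential} if it is incompressible, is not a sphere, and is not parallel to $\bdry N(L)$. Isotopies of such surfaces take place in $S^3-L$. Besides the facts that closed surfaces in $S^3$ separate and that spheres bound balls, we use the following; see \cite{waldhausen}. The first two hold because knot complements and handlebodies are irreducible.
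\begin{itemize}
\item[(T1)] Surgery along a disk turns a closed incompressible surface in $S^3-L$ into an isotopic surface and a sphere.
\item[(T2)] Properly embedded disks in a handlebody with the same boundary are isotopic rel boundary.
\item[(T3)] A closed incompressible surface of positive genus in $S^1\times S^1\times[0,1]$ is parallel to the boundary.
\end{itemize}

\subsection{The once-punctured torus and the trefoil}
Put $\zeta=e^{2\pi i/3}$. Let $T$ be the torus $\C/(\Z+\Z\zeta)$ with the origin replaced by its circle of directions $\bdry T$. A primitive vector $p+q\zeta$ has \emph{slope} $p/q$, and the segment from $0$ to it projects to the \emph{straight} arc of that slope. A properly embedded arc in $T$ is \emph{essential} if it does not cut off a disk. We use the following standard facts \cite{epstein,fm}.

Disjoint essential arcs can be \emph{straightened} simultaneously: an isotopy, during which their ends slide along $\bdry T$, takes them to parallel copies of disjoint straight arcs. Straight arcs of distinct slopes $p/q$ and $p'/q'$ are disjoint exactly when $pq'-p'q=\pm1$, and we then call the slopes \emph{adjacent}. Cutting $T$ along an essential arc gives an annulus whose core has the slope of the arc. Embedded arcs in a surface that are homotopic rel ends are isotopic rel ends.

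As in \cite{baker}, the monodromy of the left handed trefoil $K$ is $\eta=\alpha^{-1}\beta^{-1}$, where $\alpha$ and $\beta$ are the left handed Dehn twists along curves of slopes $\infty$ and $0$. It is the identity near $\bdry T$, and by the chain relation $\eta^6$ is isotopic rel $\bdry T$ to a single Dehn twist about $\bdry T$. In the basis $1,\zeta$ it acts on homology by
\[
H=\begin{pmatrix}0&1\\-1&1\end{pmatrix}.
\]
This is the clockwise rotation of $\C$ through $\pi/3$. It fixes no slope, and it sends $\infty\mapsto0\mapsto1\mapsto\infty$. Write
\[
S^3=M\cup N(K),\qquad M=T\times[0,1]\big/(x,0)\sim(\eta(x),1),\qquad N(K)=\bdry T\times D^2,
\]
where for $x\in\bdry T$ the circle $\{x\}\times[0,1]$ bounds the meridian disk $\{x\}\times D^2$. (Our interval runs in the direction opposite to that of \cite{baker}.) We call $T_t=T\times\{t\}$ a \emph{page} and $T\times[t,t']$ a \emph{slab}. Throughout, $L\subset T_0$ is a nonseparating circle of slope $\lambda$. Viewed in $T_1$, it has slope $H\lambda$.

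\subsection{Continued fractions and edge-paths}
Joining adjacent slopes by edges gives the Farey triangulation of the disk, on which $\SL_2(\Z)$ acts. An edge-path $u,v,w$ is equivalent under this action to $\infty,0,1/c$ for a unique integer $c$, its \emph{turn} $\langle u,v,w\rangle$ at $v$. There are $|c|$ triangles at $v$ between the two edges, and the sign of $c$ tells on which side of the path they lie. Turns at $v$ add:
\[
\langle u,v,w\rangle+\langle w,v,w'\rangle=\langle u,v,w'\rangle,\qquad
\langle w,v,u\rangle=-\langle u,v,w\rangle.
\]
Define continued fractions by $[\ ]=0$ and $[b_1,\dots,b_k]=1/(b_1-[b_2,\dots,b_k])$. Since $s\mapsto1/(b_1-s)$ comes from $\SL_2(\Z)$, induction shows that
\[
\infty,\ 0,\ [b_1],\ [b_1,b_2],\ \dots,\ [b_1,\dots,b_k]
\]
is the edge-path that starts with $\infty,0$ and has turns $b_1,\dots,b_k$. An edge-path is \emph{minimal} if all its turns have absolute value at least $2$.

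For adjacent slopes $u,v$, let $\phi(u,v)\in(0,\pi)$ be the counterclockwise angle in $\C$ from the line of slope $u$ to the line of slope $v$. The \emph{weight} of the oriented edge $uv$ is
\[
\omega(u,v)=1-\tfrac2\pi\,\phi(u,v),
\]
and the weight of a path is the sum over its edges. Weight is invariant under $H$ and changes sign when a path is reversed. The three lines of the loop $\infty,1,0,\infty$, or of any $\SL_2(\Z)$-image of it, occur in counterclockwise order. Their angles therefore sum to $\pi$, and the loop has weight $1$.

A \emph{zigzag} is an edge-path $Z=(u_0,\dots,u_{r+1})$ whose turns $c_1,\dots,c_r$ are nonzero and alternate in sign. The \emph{fan} at $u_i$ consists of the $|c_i|$ triangles between $u_iu_{i-1}$ and $u_iu_{i+1}$. Its edges at $u_i$ are its \emph{spokes}. Its other edges form a path from $u_{i-1}$ to $u_{i+1}$, its \emph{rim}. Call a set of integers \emph{sparse} if no two of its members are consecutive. For sparse $U\subset\{1,\dots,r\}$, form $Z_U$ from $Z$ by replacing $u_{i-1},u_i,u_{i+1}$ with the rim, for each $i\in U$.

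\begin{lemma}\label{lem:fans}
Let $Z$ be a zigzag as above.
\begin{itemize}
\item[(a)] $\omega(Z_U)=\omega(Z)+\sum_{i\in U}c_i$.
\item[(b)] The minimal edge-paths from $u_0$ to $u_{r+1}$ are exactly the $Z_U$ for which the sparse set $U$ meets $\{i-1,i,i+1\}$ whenever $|c_i|=1$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Up to the action of $\SL_2(\Z)$, a replacement changes $\infty,0,1/c_i$ to $\infty,\pm1,\pm\frac12,\dots,1/c_i$. This adds the boundaries of $|c_i|$ triangles, oriented like $\infty,1,0$ if $c_i>0$ and oppositely if $c_i<0$.

(b) Consecutive fans lie on opposite sides of their common spoke. So for $i\notin U$ the turn of $Z_U$ at $u_i$ has absolute value $|c_i|+|U\cap\{i-1,i+1\}|$. At an inner vertex of a rim the turn is $\pm2$. Thus $Z_U$ is minimal exactly under the stated condition.

Now let $\gamma=(s_0,\dots,s_n)$ be any minimal path from $u_0$ to $u_{r+1}$. If we move $s_i,s_{i+1}$ to $\infty,0$, each later vertex becomes a continued fraction with all coefficients of absolute value at least $2$. By induction its absolute value lies strictly between $0$ and $1$, so it is neither equal nor adjacent to $\infty$. Hence $\gamma$ is embedded, and it contains every Farey edge that joins two of its vertices.

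The fans of $Z$ form a strip of triangles in which every spoke but the first and last separates $u_0$ from $u_{r+1}$. So $\gamma$ contains an end of every spoke. Put $U=\{i:u_i\notin\gamma\}$. For $i\in U$, the path $\gamma$ must contain all vertices of the $i$th rim, including $u_{i\pm1}$. Hence $U$ is sparse, and $\gamma$ contains all the vertices of $Z_U$, and so all its edges. Both paths are embedded and they have the same ends, so $\gamma=Z_U$.
\end{proof}

\subsection{Bands on the once-punctured torus}
Let $e$ be an essential arc with antipodal ends, and straighten it. Its ends start and finish antipodal and never collide, so they travel through the same angle. This angle does not depend on the isotopy, since it is the net change of $\arg z$ along the lift of $e$ to $\C$ that starts at $0$. Measured in clockwise quarter turns, it is the \emph{twist} of $e$.

A \emph{band} $B\subset T$ is a rectangular neighborhood of such an arc $e$, its \emph{core}, that meets $\bdry T$ in the two quarter circles centered at the ends of $e$. The other two sides of $B$ form its frontier $\Fr B$. The slope of $B$ and its twist $\tau(B)$ are those of $e$. Isotopies of bands fix $\bdry T$. Two bands are \emph{complementary} if they have the same four corners and are otherwise disjoint.

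\begin{lemma}\label{lem:bands}
Let $B$ and $B'$ be bands of slopes $s$ and $s'$.
\begin{itemize}
\item[(a)] If $s=s'$ and $\tau(B)=\tau(B')$, then $B$ and $B'$ are isotopic.
\item[(b)] $B'$ is isotopic to a band complementary to $B$ if and only if $s$ and $s'$ are adjacent and $\tau(B')=\tau(B)+\omega(s,s')$.
\item[(c)] $\eta(B)$ has slope $Hs$ and twist $\tau(B)+\frac23$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Straighten one core and then undo the straightening of the other. Each end has net travel zero, so the cores are homotopic, hence isotopic, rel ends.

(b) The cores of complementary bands are disjoint and their ends interleave, so their slopes are adjacent. Straighten them together. The counterclockwise angle from an end of the first to the next end of the second changes from $\pi/2$ to $\phi(s,s')$, which gives the formula. Conversely, take the straight arcs of adjacent slopes $s,s'$. Slide their ends until these are equally spaced and the first arc has twist $\tau(B)$, and thicken the arcs to complementary bands. The second band has twist $\tau(B)+\omega(s,s')$, and (a) applies to both.

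(c) An isotopy from $\eta$ to the rotation $H$ moves all points of $\bdry T$ through the same number $\kappa\equiv\frac23\pmod4$ of clockwise quarter turns. The rotation preserves twists, so $\eta$ adds $\kappa$ to every twist. Since $\eta^6$ is one full turn about $\bdry T$, we have $6\kappa=\pm4$. Thus $\kappa=\frac23$.
\end{proof}

\section{Twisted surfaces}

\subsection{Construction and classification of twisted surfaces}
If $B$ and $B'$ are complementary bands, the closure of the rest of $T$ is a square $Q$. For $t<h<t'$, the set
\[
(\Fr B\times[t,h])\ \cup\ (Q\times\{h\})\ \cup\ (\Fr B'\times[h,t'])
\]
is a properly embedded disk in the slab $T\times[t,t']$. A \emph{saddle} is the image of such a disk under a level-preserving homeomorphism of the slab that fixes $\bdry T\times[t,t']$. So two bands occur at the bottom and top of a saddle exactly when they satisfy the conditions of Lemma~\ref{lem:bands}(b).

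A \emph{twisted surface} is a closed surface in $S^3-L$ that consists of four meridian disks of $N(K)$ and one saddle in each slab of a subdivision $0=t_0<\dots<t_n=1$. It meets $T_{t_i}$ in the frontier of a band $B_i$, where $B_0$ misses $L$ and $B_n=\eta(B_0)$. The slopes $s_i$ of the $B_i$ form an edge-path from $\lambda$ to $H\lambda$, the \emph{path} of the surface.

\begin{prop}\label{prop:paths}
An edge-path $\gamma$ from $\lambda$ to $H\lambda$ is the path of a twisted surface if and only if $\omega(\gamma)=\frac23$. This surface $S_\gamma$ is unique up to isotopy.
\end{prop}

\begin{proof}
For a twisted surface, Lemma~\ref{lem:bands} gives $\omega(\gamma)=\tau(B_n)-\tau(B_0)=\frac23$. Conversely, suppose $\gamma=(s_0,\dots,s_n)$ has weight $\frac23$. Choose a band $B_0$ missing $L$, and then bands $B_i$ of slope $s_i$ and twist $\tau(B_{i-1})+\omega(s_{i-1},s_i)$. By Lemma~\ref{lem:bands} we may take $B_n=\eta(B_0)$ and join consecutive bands by saddles. Four meridian disks close up the surface.

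Suppose two twisted surfaces have the same path. We may assume that they use the same subdivision. Sliding $N(K)$ along $K$ adds an arbitrary constant to all twists, so we may also assume that their bands $B_0$ have equal twists. By Lemma~\ref{lem:bands}, their bands $B_i$ are then isotopic for each $i$. In $T_0$ the isotopy can be chosen to miss $L$, because $T_0-L$ is $\pi_1$-injective in $T_0$. So we can make the surfaces agree in $N(K)$ and in the pages $T_{t_i}$, and then in the slabs by (T2).
\end{proof}

\subsection{Essential twisted surfaces}\label{sec:essential}
Let $S=S_\gamma$, and let $d_1,\dots,d_{n-1}$ be the turns of $\gamma$. The bands $B_i$ alternate between the two pairs of opposite quarter circles, so $n=2m$ is even.

\begin{lemma}\label{lem:sides}
Let $P$ be a sphere with $m$ holes. Each side of $S$ in $S^3$ is obtained from $P\times[0,1]$ by attaching a solid torus $V_i$ along each annulus $C_i$ of $\bdry P\times[0,1]$. The index $i\in\{0,\dots,n-1\}$ is even on one side and odd on the other. The core of $C_i$ is essential in $\bdry V_i$, and for $i\ne0$ it winds $|d_i|$ times around $V_i$. The knot $L$ is a core of $V_0$.
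\end{lemma}

\begin{proof}
Cut $M$ along the $n$ pages that contain the squares of the saddles. The part containing $T_{t_i}$ is a product $T\times[-1,1]$ that meets $S$, away from its ends, in $\Fr B_i\times(-1,1)$. So $S$ divides it into a box $B_i\times[-1,1]$ and a solid torus $V_i=\overline{T-B_i}\times[-1,1]$. The knot $L$ is a core of the annulus $\overline{T-B_0}$, hence of $V_0$. The four meridian disks divide $N(K)$ into four cylinders.

A side of $S$ consists of the $m$ solid tori of one parity, the $m$ boxes of the other parity, and the two cylinders to which those boxes are attached. Fiber the cylinders by intervals parallel to $K$, and the boxes by intervals running across the bands. Together they form an interval bundle $Y$ over a connected surface made of two disks joined by $m$ strips. The vertical boundary of $Y$ is the union of the $m$ annuli $C_i=Y\cap V_i$. Each $C_i$ consists of $B_{i-1}$ in the bottom of $V_i$, of $B_{i+1}$ in the top, and of two rectangles in $\bdry M$. The base of $Y$ thus has Euler characteristic $2-m$ and $m$ boundary circles. So it is $P$, and $Y=P\times[0,1]$.

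The core of $C_i$ crosses the core of the bottom annulus of $V_i$ once, so it is essential in $\bdry V_i$. For $i\ne0$, orient the cores of $B_{i-1},B_i,B_{i+1}$ to start on successive quarter circles, and let $e_{i-1},e_i,e_{i+1}\in\Z+\Z\zeta$ be their homology classes. Then $\det(e_{i-1},e_i)=\det(e_i,e_{i+1})=\pm1$, so $e_{i+1}=-e_{i-1}-d_ie_i$ by the definition of turns. The core of $C_i$ has class $e_{i-1}+e_{i+1}=-d_ie_i$, and the core of $V_i$ has class $e_i$.
\end{proof}

From either side, $S$ is the union of $P\times\{0,1\}$ and the annuli $C_i'=\overline{\bdry V_i-C_i}$. In particular $S$ has genus $m-1$.

\begin{prop}\label{prop:essential}
$S_\gamma$ is essential if and only if $\gamma$ is minimal.
\end{prop}

\begin{proof}
If $m=1$ then $S$ is a sphere. Its odd side is a ball obtained from $V_1$ by adding a $2$-handle along $C_1$, so $|d_1|=1$, and neither condition holds. Assume from now on that $m\ge2$.

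Suppose $|d_i|\le1$ for some $i\neq0$. If $d_i=0$, the core of $C_i'$ is nonseparating in $S$ and bounds a disk in $V_i$. If $|d_i|=1$, then $V_i$ is a collar on $C_i$. Absorb it into $P\times[0,1]$, so that $C_i$ lies in $S$. When $m\ge3$, take an arc $\delta\subset P$ that has both ends on the corresponding boundary circle and separates two of the other circles. Then $\delta\times[0,1]$ compresses $S$. When $m=2$, the product is in turn a collar on the remaining solid torus. So $S$ bounds a solid torus that misses $L$ or has $L$ as its core. In no case is $S$ essential.

Suppose instead that all $|d_i|\ge2$, and replace $V_0$ by the thickened torus $\overline{V_0-N(L)}$. Now the $C_i$, the $C_i'$ and the two copies of $P$ are $\pi_1$-injective in the pieces they border. Let $D$ be a compressing disk for $S$ that meets the annuli $C_i$ on its side in as few curves as possible. By $\pi_1$-injectivity, $D$ cannot lie in one piece. A circle of intersection is trivial in $C_i$. An innermost such circle in $C_i$, or else an outermost inessential arc in $C_i$, would let us surger $D$ to a compressing disk with fewer intersections. So $D$ meets the $C_i$ only in spanning arcs.

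An arc outermost in $D$ cuts off a disk $D'$ lying in one piece, bounded by a spanning arc of some $C_i$ and an arc in $S$. This piece is not $P\times[0,1]$, where the ends of a spanning arc lie on different copies of $P$. So $D'\subset V_i$, and $\bdry D'$ crosses the core of $C_i$ once. That is impossible for $i=0$, since a thickened torus has incompressible boundary, and for $i\ne0$, since $|d_i|\ge2$. Hence $S$ is incompressible.

Finally, $S$ is a torus only if $m=2$. The region between $S$ and $\bdry N(L)$ then has fundamental group $\Z^2*_{\Z}\Z$, amalgamated along a proper subgroup of each factor. This group is not abelian, so $S$ is not parallel to $\bdry N(L)$.
\end{proof}

\section{Structure of surfaces}\label{sec:structure}

\begin{thm}\label{thm:structure}
Every closed essential surface $S$ in $S^3-L$ is isotopic to a twisted surface.
\end{thm}

\begin{proof}
Isotope $S$ to minimize $|S\cap K|=2w$. We may assume that $S\cap N(K)$ consists of equally spaced meridian disks $\{x_j\}\times D^2$, numbered in cyclic order by $j\in\Z/2w$. We may also assume that $t$ is a Morse function on $S\cap M$ with distinct critical values, none of them $0$.

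Choose regular values $0=t_0<\dots<t_N=1$ so that each slab contains at most one critical point. By \emph{level arcs} and \emph{level circles} we mean the components of the sets $S\cap T_{t_i}$. Up to isotopy rel $\bdry T$, the level set changes across a slab by at most one move. This is the birth or death of a trivial circle, or surgery along an arc $\delta$ that has its ends on the level set.

\smallskip
\emph{Step 1: level arcs are essential.}
Surger $S$ along all level circles that bound disks in their pages, innermost first. These disks miss $K\cup L$. By (T1) we obtain a surface $S'$ isotopic to $S$, together with some spheres, which we discard. By minimality $S'$ retains all $2w$ meridian disks, and hence all level arcs. If some level arc were inessential, an outermost one would cut off a disk in its page with interior disjoint from $S'\cup L$. Pushing $S'$ across this disk would remove two intersections with $K$.

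\smallskip
\emph{Step 2: $w>0$.}
Suppose $w=0$. Since $S$ is two-sided, its level sets at the two ends of a slab can be made disjoint in $T$. So if both contain nonseparating circles, these have the same slope. A nonseparating level circle misses $L$, so it has slope $\lambda$ in $T_0$ and slope $H\lambda\ne\lambda$ in $T_1$. Hence some $T_{t_i}$ contains no such circle, and meets $S'$ only in circles parallel to $\bdry T$. The same holds for a nearby page, which misses $L$.

Extend this page to a Seifert surface for $K$. It shrinks within itself to miss $S'$, so $S'$ can be isotoped off a regular neighborhood of it. Then $S'$ lies in a product $T\times[-1,1]$ with $L\subset T\times\{0\}$. Let $e\subset T$ be an essential arc missing $L$. By (T1) we can move $S'$ off the disk $e\times[-1,1]$, and so into a solid torus with core $L$. By (T3), $S'$ is parallel to $\bdry N(L)$, a contradiction.

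\smallskip
\emph{Step 3: $S'$ meets the slabs in disks.}
Consider a component of the intersection of the original surface $S$ with a slab, and suppose that it meets $\bdry M$. If it has no critical point, it is a \emph{rectangle}: a disk bounded by two level arcs and two vertical arcs in $\bdry M$. If it has a critical point for which $\delta$ joins two different arcs, it is an \emph{octagon}: a disk bounded by four level arcs and four vertical arcs.

In the remaining case, since $S$ is orientable, it is an annulus. It meets one end of the slab in an arc $e$ and a circle $c$, and the other end in the arc $e'$ obtained by joining them. If $c$ were nontrivial in $T$, it would be the core of $T$ cut along $e$. Then $[e']=[e]+[c]=0$ in $H_1(T,\bdry T;\Z/2)$, which is false for an essential arc. So $c$ was capped off in Step~1, and the annulus became a rectangle.

The rectangles, octagons and meridian disks now form a surface without boundary inside $S'$. Since $S'$ is connected, they make up all of it.

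\smallskip
\emph{Step 4: $w=2$.}
The set $S'\cap T_0$ consists of $w$ essential arcs missing $L$. They are parallel, so some closed curve crosses each of them once. As $S'$ separates, $w$ is even. The intersections of $K$ with $S'$ alternate in sign, and a level arc joins points of opposite signs because $S'$ and the page are orientable. Hence no level arc joins $x_j$ to $x_{j+w}$. Give a level arc with ends $x_j$ and $x_{j'}$ the four-element \emph{label}
\[
\{j,\ j',\ j+w,\ j'+w\}\subset\Z/2w.
\]

The level arcs in a page define a pairing of $\Z/2w$. Once straightened, they can be arranged symmetrically under $z\mapsto-z$, which turns $\bdry T$ through $\pi$. So each pairing is invariant under the shift $j\mapsto j+w$.

If a slab contains an octagon, the pairings at its two ends differ at exactly four indices, those of the vertical sides of the octagon. This set of four indices is therefore invariant under the shift, so it is the label of every level arc of the octagon. The two level arcs of a rectangle have the same ends, so they also share a label. Since $S'\cap M$ is connected, all level arcs have the same label. Every index belongs to some label, so $2w=4$.

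\smallskip
\emph{Step 5: $S'$ is isotopic to a twisted surface.}
The two level arcs in $T_{t_i}$ each join neighboring points $x_j$. Their ends do not interleave, so they are parallel and form the frontier of a band $B_i$. If the slab between $T_{t_{i-1}}$ and $T_{t_i}$ contains two rectangles, then $B_{i-1}$ and $B_i$ are isotopic.

Otherwise it contains one octagon, and $\delta$ joins the two arcs of $\Fr B_{i-1}$. Surgery along an arc inside $B_{i-1}$ would produce inessential arcs. So $\delta$ spans the annulus $\overline{T-B_{i-1}}$, and cutting this annulus along $\delta$ leaves the new band. Thus $B_i$ is isotopic to a band complementary to $B_{i-1}$.

There is at least one octagon, since $H\lambda\ne\lambda$. Merge slabs until each contains exactly one. Then $S'$ meets each slab in a disk with the same boundary as a saddle, and (T2) finishes the proof.
\end{proof}

\section{The general equation}\label{sec:equation}

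As in \cite{baker}, we exclude the slopes $0,\pm1,\infty$, which give unknots. The Euclidean algorithm gives every other slope a \emph{simple} expansion $\lambda=[b_1,\dots,b_k]$: only $b_1$ may vanish, the nonzero coefficients alternate in sign, and $|b_k|\ge2$. The following table lists Baker's four cases. In each it defines an index $l\le k$ and an integer $b_*$, and it says which of two sets $I,J$ is to be called $E$.
\[
\begin{array}{cl|c|c|c}
&&l&b_*&E\\ \hline
(1)&b_1\ne0,1&1&b_1&I\\
(2)&b_1=0,\ b_2\ne-1&2&b_2+1&J\\
(3)&b_1=0,\ b_2=-1&3&b_3+1&J\\
(4)&b_1=1&2&b_2&I
\end{array}
\]
Call a pair of sets $I,J\subset\{l,\dots,k\}$ \emph{admissible} if the following hold.
\begin{itemize}
\item[(A1)] $I$ and $J$ are sparse, and $l\notin I\cap J$.
\item[(A2)] If $i>l$ and $b_i=\pm1$, then both $I$ and $J$ meet $\{i-1,i,i+1\}$.
\item[(A3)] If $b_*=-1$, then $l\in I$ or $J$ meets $\{l,l+1\}$.
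\item[(A4)] If $b_*=2$, then $l\in J$ or $I$ meets $\{l,l+1\}$.
\end{itemize}
Case by case, these are exactly the conditions of \cite[Theorem~10.1]{baker}.

\begin{thm}[Baker]\label{thm:main}
Let $L\in\K_\eta$ have slope $\lambda=[b_1,\dots,b_k]$ as above. Each admissible pair $(I,J)$ that solves
\begin{equation}\label{eq:main}
0=-\sum_{i\in I}b_i+\sum_{j\in J}b_j+
\begin{cases}0&\text{if }l\in E,\\-1&\text{otherwise}\end{cases}
\tag{$*$}
\end{equation}
determines an isotopy class of closed essential surfaces in $S^3-L$. Every closed essential surface in $S^3-L$ arises in this way.
\end{thm}

\begin{proof}
By Theorem~\ref{thm:structure} and Propositions~\ref{prop:paths} and~\ref{prop:essential}, the closed essential surfaces are the $S_\gamma$, where $\gamma$ is a minimal edge-path from $\lambda$ to $H\lambda$ of weight $\frac23$. It remains to list these paths.

Put $v_{-1}=\infty$ and $v_i=[b_1,\dots,b_i]$ for $0\le i\le k$, and let $v=v_{l-1}$. In the four cases, $(v_{l-2},v)$ is $(\infty,0)$, $(0,\infty)$, $(\infty,1)$ and $(0,1)$ respectively. So $v$ is a vertex of the triangle rotated by $H$, and
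\[
Z=(v_k,\ \dots,\ v_l,\ v,\ Hv,\ Hv_l,\ \dots,\ Hv_k)
\]
is an edge-path from $\lambda$ to $H\lambda$. The weights of its two halves cancel, and $\phi(v,Hv)=2\pi/3$. Thus $\omega(Z)=\omega(v,Hv)=-\frac13$.

We have $v_{l-2}=H^{-1}v$ in cases (1) and (4), and $v_{l-2}=Hv$ in cases (2) and (3). Since $\langle v_{l-2},v,v_l\rangle=b_l$ and $\langle H^{-1}v,v,Hv\rangle=\langle\infty,0,1\rangle=1$, in every case $\langle H^{-1}v,v,v_l\rangle=b_*$. Hence $Z$ has turn $1-b_*$ at $v$ and turn $b_*$ at $Hv$, and its full sequence of turns is
\[
(c_1,\dots,c_r)=(-b_k,\ \dots,\ -b_{l+1},\ 1-b_*,\ b_*,\ b_{l+1},\ \dots,\ b_k).
\]
In every case $b_*\ne0,1$ and $b_*$ has the sign of $b_l$. So $Z$ is a zigzag.

Number the first half of this sequence by $k,\dots,l$ and the second half by $l,\dots,k$. A set $U\subset\{1,\dots,r\}$ then becomes a pair $(I,J)$. It is sparse exactly when (A1) holds, and the condition of Lemma~\ref{lem:fans}(b) becomes (A2)--(A4). So the minimal paths from $\lambda$ to $H\lambda$ are the $Z_U$ with $(I,J)$ admissible. By Lemma~\ref{lem:fans}(a), $Z_U$ has weight $\frac23$ exactly when $\sum_{i\in U}c_i=1$. This is equation \eqref{eq:main}.
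\end{proof}

\begin{remark}\label{rem:genus}
The path $Z_U$ has $n=r+1+\sum_{i\in U}(|c_i|-2)$ edges, and its surface has genus $\frac n2-1$. Like Baker's statement, Theorem~\ref{thm:main} does not assert that different solutions give non-isotopic surfaces. Below they are told apart by genus.
\end{remark}

\section{Applications}

For completeness we deduce the two corollaries, using Baker's examples \cite[\S11]{baker}. The only further input is the volume estimate established in the proof of \cite[Theorem~4.1]{bakerI}. It says that if $k\ge3$ is odd and all $|b_i|$ are sufficiently large in terms of $k$, then the knot in $\K_\eta$ of slope $[b_1,\dots,b_k]$ is hyperbolic, with volume greater than $2k$ times that of a regular ideal tetrahedron.

\begin{cor}[Baker]\label{cor:many}
For every $N$, some hyperbolic knot in $\K_\eta$ has volume greater than $N$ and more than $N$ non-isotopic closed essential surfaces in its complement.
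\end{cor}

\begin{proof}
Take the slope $[z,-z,z,\dots,z]$ of odd length $k\ge3$, with $z\ge3$. For $0\le j\le(k-3)/2$, let $R_j$ consist of the first $j$ of the numbers $5,7,9,\dots$. The pair $I=\{1\}\cup R_j$, $J=\{3\}\cup R_j$ is admissible and solves \eqref{eq:main}. By Remark~\ref{rem:genus} its surface has genus $k+z-3+j(z-2)$. This gives $(k-1)/2$ different genera. Now choose $k$ large, and then $z$ large.
\end{proof}

\begin{cor}[Baker]\label{cor:none}
For every $N$, some hyperbolic knot in $\K_\eta$ has volume greater than $N$ and no closed essential surface in its complement.
\end{cor}

\begin{proof}
Take the slope $[z+2,-z,z,\dots,z]$ of odd length $k\ge3$, with $z\ge3$. Modulo $z$, the right side of \eqref{eq:main} is $-2$ if $1\in I$, is $1$ if $1\in J$, and is $-1$ otherwise. So there is no solution. Again choose $k$ large, and then $z$ large.
\end{proof}

\end{document}
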